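\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathfrak D}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slin}{\mathfrak{sl}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Rigidity of hyperK\"ahler motives]{Rigidity of hyperK\"ahler motives: uniqueness of multiplicative Chow--K\"unneth decompositions}
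\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a projective hyperK\"ahler variety $X$, Shen and Vial conjectured that its Chow motive admits a multiplicative Chow--K\"unneth decomposition, and it is expected that there is only one. We prove this uniqueness under two hypotheses: the motive of $X$ is finite-dimensional, and the Hodge conjecture holds for the products of copies of $X$ and of its Kuga--Satake variety. The result is unconditional for all generalized Kummer varieties, for moduli spaces of stable sheaves on Kummer surfaces and on K3 surfaces of Picard number at least $19$, and for the corresponding examples of O'Grady. For the Hilbert scheme of points of an abelian surface, we show that the decomposition is unique up to translation. The proof rests on a transversality property of all derivations of the cohomology ring of a holomorphic symplectic variety. As an application, the distinguished cycles of Fu and Vial on these hyperK\"ahler varieties do not depend on the choice of a multiplicative marking, and they include the graphs of all automorphisms. As another application, the decomposition descends to every field of definition of the variety.
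\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation 1: is Beauville's splitting canonical?}
The rational Chow ring of an abelian variety \cite{Bea86}, and that of a K3 surface \cite{BV}, has a second grading besides the codimension. Beauville \cite{Bea07} predicted the same for every hyperK\"ahler variety $X$. Shen and Vial \cite{SV} made the prediction precise by asking for a \emph{multiplicative Chow--K\"unneth decomposition}, or \emph{MCK decomposition}. This is a grading of the algebra object $\h(X)$ which lifts the grading of the cohomology ring (Definition \ref{def:MCK}). Such decompositions were constructed for Hilbert schemes of K3 surfaces by Vial \cite{Via17} and by Negu\c t--Oberdieck--Yin \cite{NOY}, and for generalized Kummer varieties by Fu--Tian--Vial \cite{FTV}.

Each of these constructions starts from a presentation of $X$ in terms of a surface, so it is not clear that the outcome depends on $X$ alone. The following expectation is recorded by Fu, Laterveer and Vial in \cite[\S1.1 and \S2.4]{FLV}, where it is attributed to \cite{SV} and \cite{FV}.

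\begin{conj}[Uniqueness]\label{conj:unique}
A projective hyperK\"ahler variety has at most one MCK decomposition.
\end{conj}

Uniqueness is proved in \cite{FLV} for curves of genus at least two and for regular surfaces with finite-dimensional motive. We know of no earlier proof for a hyperK\"ahler variety of dimension greater than two.

Let $A$ be the Kuga--Satake abelian variety of $H^2(X)$, recalled in \S\ref{sec:steps}. We consider the following condition.
\begin{itemize}
\item[\textbf{(H)}] \emph{The motive $\h(X)$ is finite-dimensional in the sense of Kimura \cite{Kim}, and the Hodge conjecture holds for $X^a\times A^b$ for all $a,b\geq 0$.}
\end{itemize}

\begin{thm}[Rigidity and uniqueness]\label{thm:main}
Let $X$ be a projective hyperK\"ahler variety satisfying \textup{(H)}.
\begin{enumerate}
\item[(i)] A multiplicative endomorphism of $\h(X)$ which acts as the identity on cohomology is the identity.
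\item[(ii)] The variety $X$ has at most one MCK decomposition.
\end{enumerate}
\end{thm}

Condition (H) is expected always to hold, but it is open in general, so we do not obtain Conjecture \ref{conj:unique} for every $X$. It is known for families of varieties in each of the known deformation types, and this gives the following unconditional statement.

\begin{thm}[Unconditional cases]\label{thm:examples}
Let $B$ be any abelian surface. Let $S$ be a projective K3 surface which is a Kummer surface or has Picard number at least $19$. Let $X$ be a projective hyperK\"ahler variety birational to one of the following:
\begin{enumerate}
\item[(a)] a generalized Kummer variety $K_n(B)$ or a Hilbert scheme $S^{[n]}$, for any $n\geq1$;
\item[(b)] a smooth projective moduli space of stable sheaves on $S$;
\item[(c)] an O'Grady sixfold constructed from $B$, or an O'Grady tenfold constructed from $S$.
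\end{enumerate}
Then $X$ satisfies \textup{(H)}, and Conjecture \ref{conj:unique} holds for $X$. In case \textup{(a)}, $X$ has exactly one MCK decomposition.
\end{thm}

The Hilbert scheme $B^{[n]}$ is holomorphic symplectic but irregular, and translations move its MCK decompositions. This is the only ambiguity.

\begin{thm}[Hilbert schemes of abelian surfaces]\label{thm:hilb}
Let $B$ be an abelian surface and let $n\geq1$. Translations induce a simply transitive action of $B(\C)/B(\C)_{\rm tors}$ on the set of MCK decompositions of $B^{[n]}$.
\end{thm}

\subsection{Motivation 2: distinguished cycles}
O'Sullivan \cite{OS} singled out a subring of the Chow ring of an abelian variety which contains exactly one cycle in each numerical class. Fu and Vial \cite{FV} transported this subring to varieties with motive of abelian type. Their \emph{distinguished cycles} depend a priori on a \emph{marking}, that is, an identification of $\h(X)$ with a summand of a sum of twisted motives of abelian varieties. We call a marking \emph{multiplicative} if the small diagonal is distinguished; see \S\ref{sec:dist}. For hyperK\"ahler varieties, Fu and Vial expect the resulting lift of the numerical Chow ring to be unique. We prove that all multiplicative markings give the same lift.

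\begin{thm}[Distinguished cycles are intrinsic]\label{thm:dist}
Let $X$ be a projective hyperK\"ahler variety which satisfies \textup{(H)} and has a multiplicative marking.
\begin{enumerate}
\item[(i)] For every $k$, the ring $\DCH(X^k)$ of distinguished cycles is the same for all multiplicative markings of $X$.
\item[(ii)] Every automorphism of the algebra $\h(X)$ lies in $\DCH(X\times X)$. Realization identifies the group of these automorphisms with the group of automorphisms of the ring $H^*(X)$ which preserve each $H^{p,q}(X)$.
\item[(iii)] Suppose that the Chern classes of $X$ are distinguished. Consider the subalgebra of $\CH^*(X^k)$ generated by the pull-backs, under the projections, of the divisors and Chern classes of $X$ and of the cycles in \textup{(ii)}. It injects into cohomology.
\end{enumerate}
All the hypotheses hold for the varieties of Theorem \ref{thm:examples}\textup{(a)}.
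\end{thm}

\subsection{Consequences}
The cycles in (ii) include the graphs of all automorphisms of $X$, whatever their order, and the correspondences attached by Rie{\ss} \cite{Rie} to birational self-maps. Thus (iii) extends to all these cycles the injectivity statements of Beauville--Voisin type proved in \cite{FV}. In particular, a polynomial which kills an automorphism of $K_n(B)$ on cohomology kills it on the whole Chow ring (Corollary \ref{cor:poly}). Finite-dimensionality alone gives this only for a power of the polynomial. For earlier work on the action of automorphisms on zero-cycles, see \cite{Via20} and \cite{CLZ}.

Uniqueness also forces the MCK decomposition to be defined over any field over which $X$ is defined (Corollary \ref{cor:descent}).

\subsection{On the method}
Two MCK decompositions differ by a homologically trivial derivation of $\h(X)$. Its components of negative degree are controlled by the hard Lefschetz theorem, by an argument which in cohomology goes back to Blanchard \cite{Bla} and Meier \cite{Mei}. The difficulty lies in the components $\h^i(X)\to\h^j(X)$ with $j>i$. The Bloch--Beilinson conjectures predict that there are no such morphisms. For $K_n(B)$ this prediction is a case of Beauville's vanishing conjecture \cite{Bea86} for the powers of $B$. That conjecture is open, although the Hodge conjecture and finite-dimensionality are both known for those powers.

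We avoid it by using the Leibniz rule. The Lefschetz property of the symplectic form shows that a derivation of $H^*(X)$, of any degree, lowers the Hodge filtration by at most one step. The Hodge structure formed by all derivations therefore becomes effective after a single Tate twist. The Kuga--Satake construction realizes this twist geometrically. As a result, a derivation of $\h(X)$ is determined by finitely many \emph{divisor} classes on powers of $A$, and for divisors the required vanishing is classical.

Some of these tools have been used in related ways. Voisin \cite{Voi} uses the symplectic form to restrict the Hodge types of classes of coisotropic subvarieties. Kurnosov, Soldatenkov and Verbitsky \cite{KSV} embed $H^*(X)$ in the cohomology of a Kuga--Satake torus. Vial \cite{Via20} combines effectivity with finite-dimensionality to study zero-cycles on abelian and generalized Kummer varieties.

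\medskip
\noindent\textbf{Convention and notation.}
Varieties are smooth, projective and complex, except in \S\ref{sec:descent}. Chow groups and cohomology have rational coefficients.
\begin{itemize}
\item A hyperK\"ahler variety is simply connected, and $H^{2,0}$ is spanned by a symplectic form.
\item Chow motives are contravariant, and $\CH^i(M)=\Hom(\one,M(i))$. The category $\langle M\rangle$ is the smallest full subcategory which contains $M$ and $\one$ and is closed under sums, summands, tensor products, duals and Tate twists.
\item The Betti realization $H(M)$ is a direct sum of polarizable Hodge structures. It is a tensor functor for the Koszul sign rule. We use freely that polarizable Hodge structures form a semisimple category.
\item The product on $\h(X)$ is denoted by $\mu$. A morphism $u$ between two such algebras is \emph{multiplicative} if $u\circ\mu=\mu\circ(u\otimes u)$.
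\end{itemize}

\section{Derivations of motives and of cohomology rings}

\subsection{Gradings as derivations}
Let $X$ be a variety of dimension $d$.

\begin{defi}[\cite{SV}]\label{def:MCK}
An \emph{MCK decomposition} of $X$ is a family of orthogonal idempotents $\pi^0,\dots,\pi^{2d}\in\End(\h(X))$, with sum the identity, such that $H(\pi^k)$ is the projector onto $H^k(X)$ and
\[
\pi^k\circ\mu\circ(\pi^i\otimes\pi^j)=0\qquad\text{whenever }k\neq i+j.
\]
Its \emph{grading operator} is $\Theta=\sum_k k\,\pi^k$.
\end{defi}

\begin{defi}
A \emph{derivation} of $\h(X)$ is an element $\delta\in\End(\h(X))$ such that
\[
\delta\circ\mu=\mu\circ(\delta\otimes\id+\id\otimes\delta).
\]
\end{defi}

\begin{lemma}\label{lem:grading}
An MCK decomposition is determined by its grading operator. The difference of the grading operators of two MCK decompositions is a homologically trivial derivation.
\end{lemma}

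\begin{proof}
We have $\pi^k=\prod_{j\neq k}(\Theta-j)/(k-j)$, where $0\le j\le 2d$. The operator $\Theta$ is a derivation: composed with $\pi^i\otimes\pi^j$, both sides of the Leibniz rule become $(i+j)\,\mu\circ(\pi^i\otimes\pi^j)$. Finally, every grading operator acts on $H^k(X)$ as multiplication by $k$.
\end{proof}

Let $\D^s$ be the space of linear maps $\delta\colon H^*(X)\to H^{*+s}(X)$ such that
\[
\delta(\alpha\beta)=\delta(\alpha)\beta+(-1)^{s\deg\alpha}\alpha\,\delta(\beta)
\]
for homogeneous $\alpha,\beta$, and put $\D=\bigoplus_s\D^s$. The cup product is a morphism of Hodge structures, so $\D^s$ is a Hodge substructure of weight $s$ of $\End H^*(X)$. Its component $\D^{p,q}$ consists of the derivations which send each $H^{i,j}$ to $H^{i+p,j+q}$.

The Leibniz rule is itself a morphism of motives. Write $\h=\h(X)$, and consider the internal Hom objects
\[
E=\underline{\Hom}(\h,\h),\qquad E'=\underline{\Hom}(\h\otimes\h,\h).
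\]
A morphism $T\to E$ is the same as a morphism $\delta\colon T\otimes\h\to\h$. We define
\begin{equation}\label{eq:partial}
\partial\colon E\longrightarrow E'
\end{equation}
by sending such a $\delta$ to
\[
\delta\circ(\id_T\otimes\mu)-\mu\circ(\delta\otimes\id)-\mu\circ(\id\otimes\delta)\circ(c\otimes\id),
\]
where $c\colon T\otimes\h\to\h\otimes T$ is the symmetry. The derivations of $\h(X)$ are then the morphisms $\one\to E$ killed by $\partial$, and $\Ker H(\partial)=\D$.

The only fact about homologically trivial cycles that we need, besides nilpotence, concerns divisors.

\begin{lemma}\label{lem:pic}
Let $Y$ be a variety, and let $\gamma\in\End(\h(Y))$ act on $H^1(Y)$ as a scalar $c\in\Q$. Then $\gamma$ acts as $c$ on $\CH^1(Y)_{\rm hom}=\Pic^0(Y)\otimes\Q$. In particular, if $P$ is a summand of $\h(Y)$ with $H^1(P)=0$, then $\CH^1(P)$ injects into cohomology.
\end{lemma}

\begin{proof}
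An integral multiple of $\gamma-c$ acts on $\Pic^0(Y)$ as an endomorphism of abelian varieties. Its rational representation is the action on $H^1(Y)$, which is zero, so the endomorphism is zero. For the last assertion, take for $\gamma$ the projector defining $P$.
\end{proof}

\subsection{Toy examples}
For a K3 surface one finds $\D^0=\so(H^2)\oplus\Q$ and $\D^2=\Hom(H^2,H^4)$, and the other $\D^s$ vanish. The space $\End(H^2)$ contains a class of type $(-2,2)$, which sends the symplectic form $\sigma$ to $\bar\sigma$. It is not a derivation, because $\sigma^2=0$ while $\sigma\bar\sigma\neq0$. Hence $\D^0(-1)$ is effective.

For a quintic threefold, on the other hand, the whole Lie algebra $\mathfrak{sp}(H^3)$ acts by derivations, and $\D^{-3,3}\neq0$. So the bound on Hodge types in Step (i) below fails for general varieties, even with trivial canonical bundle.

\section{Main result and steps of the proof}\label{sec:steps}

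We treat two cases together. In each of them, $X$ has dimension $2n$ and carries a symplectic form $\sigma$, and we fix a Hodge structure $V$ of weight two with a quadratic form.
\begin{itemize}
\item[\textbf{Case (A)}] $X$ is hyperK\"ahler, and $V=H^2(X)$ with the Beauville--Bogomolov form.
\item[\textbf{Case (B)}] $X=B^{[n]}$ for an abelian surface $B$, and $V=H^2(B)$ with the intersection form.
\end{itemize}
We have $\dim V^{2,0}=1$ and $\dim V\geq3$, so the Lie algebra $\so(V)$ is semisimple. Let $\eta\in\so(V)_\C$ be the element which acts on $V^{p,q}$ as $p-q$.

We recall the Kuga--Satake construction; see \cite[Chapter 4]{Huy}. The Lie algebra $\so(V)$ embeds in the even Clifford algebra $C^+(V)$ and acts on it by left multiplication. The eigenvalues of $\eta$ there are $\pm1$, and the two eigenspaces are complex conjugate. They define a Hodge structure of weight one on $C^+(V)$. If $T\subset V$ is the transcendental part, then
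\begin{equation}\label{eq:KS}
C^+(V)\simeq C^+(T)^{\oplus 2^{\dim V-\dim T}}
\end{equation}
as Hodge structures, and $C^+(T)$ is polarizable. Thus $C^+(V)\simeq H^1(A)$ for an abelian variety $A$, unique up to isogeny. With this $A$, condition (H) makes sense in both cases.

All the results of the introduction come from the following one.

\begin{thm}[Vanishing of derivations]\label{thm:der}
Let $X$ be as in Case \textup{(A)} or \textup{(B)}, and assume \textup{(H)}. Let $\omega\in\CH^1(X)$ be ample. If $\delta$ is a homologically trivial derivation of $\h(X)$ with $\delta(\omega)=0$, then $\delta=0$.
\end{thm}

The proof has three steps, and (H) is used only in the last.

\smallskip
\noindent\textbf{Step (i).} We show that the Hodge structure $\D(-1)$ is effective, and that no non-zero derivation of negative degree kills $[\omega]$.

\smallskip
\noindent\textbf{Step (ii).} We embed $\D^s(-1)$ in a sum of copies of $H^1(A)^{\otimes(s+2)}$, for $s\geq0$.

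\smallskip
\noindent\textbf{Step (iii).} We lift this embedding to Chow motives, and apply Lemma \ref{lem:pic}.

\section{Proof of the vanishing theorem}

\subsection{Step (i) -- Transversality}

\begin{lemma}\label{lem:lef}
Let $W=\bigoplus_{i}W^i$ be a finite-dimensional graded vector space in characteristic zero. Let $e$ be an endomorphism of degree $2$ such that $e^i\colon W^{-i}\to W^i$ is bijective for all $i\geq0$. Then every endomorphism of $W$ of negative degree which commutes with $e$ is zero.
\end{lemma}

\begin{proof}
The operator $e$ and the grading are part of an $\slin_2$-triple acting on $W$. In the finite-dimensional representation $\End W$, the kernel of $[e,-]$ is spanned by highest weight vectors. These have non-negative weight.
\end{proof}

\begin{prop}\label{prop:trans}
Let $X$ be a variety of dimension $2n$ with a holomorphic symplectic form $\sigma$, and let $\omega$ be an ample class.
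\begin{enumerate}
\item[(i)] If $p\leq-2$ or $q\leq-2$, then $\D^{p,q}=0$.
\item[(ii)] If $s<0$ and $\delta\in\D^s$ kills $[\omega]$, then $\delta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\sigma$ is non-degenerate, the wedge product with $\sigma^i$ is an isomorphism of vector bundles $\Omega_X^{n-i}\to\Omega_X^{n+i}$. Hence
\begin{equation}\label{eq:sigma}
\sigma^i\colon H^{n-i,j}(X)\xrightarrow{\ \simeq\ }H^{n+i,j}(X)\qquad\text{for all }i\geq0\text{ and all }j.
\end{equation}

Let $\delta\in\D^{p,q}$ with $p\leq-2$. We claim that $\delta(\sigma)=0$. This class lies in $H^{2+p,q}(X)$, which is zero if $p<-2$. If $p=-2$, it lies in $H^{0,q}(X)$, and the relation $\sigma^{n+1}=0$ gives
\[
0=\delta(\sigma^{n+1})=(n+1)\,\sigma^n\,\delta(\sigma).
\]
The claim then follows from \eqref{eq:sigma} with $i=n$.

As $\sigma$ has even degree, the Leibniz rule now says that $\delta$ commutes with multiplication by $\sigma$. Grade $H^*(X,\C)$ by $W^i=\bigoplus_jH^{n+i,j}(X)$. For this grading $\delta$ has degree $p<0$. By \eqref{eq:sigma} and Lemma \ref{lem:lef}, $\delta=0$. The case $q\leq-2$ follows by complex conjugation. This proves (i).

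In (ii), $\delta$ commutes with multiplication by $[\omega]$. We apply Lemma \ref{lem:lef} with $W^i=H^{2n+i}(X)$, using the hard Lefschetz theorem.
\end{proof}

\subsection{Step (ii) -- Spin representations}

\begin{lemma}\label{lem:action}
In both cases, $\so(V)$ acts on $H^*(X)$ by derivations of degree zero, and $\eta$ acts on $H^{p,q}(X)$ as $p-q$.
\end{lemma}

\begin{proof}
In Case (A) this is a theorem of Looijenga--Lunts \cite[\S4]{LL} and Verbitsky \cite{Ver}. See \cite[\S2]{GKLR} for the statement over $\Q$.

In Case (B), we have $V=\bigwedge^2H^1(B)$ and $\so(V)=\slin(H^1(B))$. Under this identification $\eta$ acts on $H^1(B,\C)$ as $p-q$. The group $G=\operatorname{SL}(H^1(B))$ acts on
\[
H^*(B^k)=\textstyle\bigwedge^*\bigl(H^1(B)\otimes\Q^k\bigr)
\]
by ring automorphisms, trivially in top degree. It commutes with permutations of the factors and with restriction to partial diagonals. By Poincar\'e duality it also commutes with push-forward from partial diagonals.

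By the realization of \cite[Theorem 1.4]{FTV}, there is an isomorphism of rings and of Hodge structures
\[
H^*(B^{[n]})\simeq\Bigl(\bigoplus_{g\in\mathfrak S_n}H^*\bigl((B^n)^g\bigr)(-a_g)\Bigr)^{\mathfrak S_n}.
\]
Here $(B^n)^g$ is a partial diagonal, of codimension $2a_g$. The product of the summands indexed by $g$ and $h$ is either zero or, up to sign, restriction to $(B^n)^g\cap(B^n)^h$ followed by cup product and push-forward to $(B^n)^{gh}$. So $G$ acts on this ring by automorphisms. The element $\eta$ acts as $p-q$ on each summand, since Tate twists do not change $p-q$.
\end{proof}

\begin{lemma}\label{lem:spin}
Let $m\geq0$, and let $W$ be a finite-dimensional rational representation of $\so(V)$. Suppose that every eigenvalue of $\eta$ on $W_\C$ is an integer which is at most $m$ and congruent to $m$ modulo $2$. Then $W$ embeds in a direct sum of copies of $C^+(V)^{\otimes m}$.
\end{lemma}

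\begin{proof}
Representations of $\so(V)$ are semisimple, and their Hom spaces commute with extension of scalars. It is therefore enough to show that each irreducible constituent of $W_\C$ occurs in $C^+(V)_\C^{\otimes m}$.

Take the Cartan subalgebra defined by a Witt basis of $V_\C$ whose first hyperbolic pair spans $V^{2,0}$ and $V^{0,2}$. In the usual coordinates $\epsilon_1,\dots,\epsilon_r$, we have $\epsilon_1(\eta)=2$ and $\epsilon_i(\eta)=0$ for $i>1$. Let $\Sigma$ be the spin representation if $\dim V$ is odd, and the sum of the two half-spin representations if $\dim V$ is even. We use the following standard facts \cite[Lectures 19--20]{FH}.
\begin{itemize}
\item $\Sigma$ is contained in $C^+(V)_\C$.
\item $\Sigma^{\otimes2}$ contains $\bigwedge^kV_\C$ for $0\leq k\leq r$.
\item A fundamental weight $\varpi$ is either the highest weight of a constituent of $\Sigma$, and then $\varpi(\eta)=1$, or the highest weight $\epsilon_1+\dots+\epsilon_k$ of $\bigwedge^kV_\C$ for some $1\le k<r$, and then $\varpi(\eta)=2$.
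\end{itemize}
In either case the fundamental representation of weight $\varpi$ occurs in $\Sigma^{\otimes\varpi(\eta)}$. Taking tensor products of highest weight vectors, we see that the irreducible representation of any dominant weight $\lambda$ occurs in $\Sigma^{\otimes\lambda(\eta)}$.

If this representation occurs in $W_\C$, then $m-\lambda(\eta)$ is even and non-negative. Since $\Sigma^{\otimes2}$ contains the trivial representation, it also occurs in $\Sigma^{\otimes m}$.
\end{proof}

\begin{prop}\label{prop:embed}
In both cases, for every $s\geq0$, the Hodge structure $\D^s(-1)$ embeds in a direct sum of copies of $H^1(A)^{\otimes(s+2)}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:action}, $\so(V)$ acts on $\D^s$ by commutators, and $\eta$ acts on $\D^{p,q}$ as $p-q=s-2q$. This number is congruent to $s$ modulo $2$. By Proposition \ref{prop:trans}(i), it is at most $s+2$ whenever $\D^{p,q}\neq0$.

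Lemma \ref{lem:spin} with $m=s+2$ gives an equivariant embedding of $\D^s$ in a sum of copies of $C^+(V)^{\otimes(s+2)}$. Both $\D^s(-1)$ and $C^+(V)^{\otimes(s+2)}$ have weight $s+2$, and in both the Hodge decomposition is the eigenspace decomposition of $\eta$. So the embedding is a morphism of Hodge structures.
\end{proof}

\subsection{Step (iii) -- Lifting to rational equivalence}
Assume (H), and let $\mathcal M=\langle\h(X)\oplus\h(A)\rangle$. Its objects are the summands of finite sums of motives $\h(X^a\times A^b)(c)$. It has two properties.
\begin{itemize}
\item For $M,M'\in\mathcal M$, every morphism of Hodge structures $H(M)\to H(M')$ is the realization of a morphism $M\to M'$. This is the Hodge conjecture for the varieties $X^a\times A^b$.
\item Every object of $\mathcal M$ is finite-dimensional, so its homologically trivial endomorphisms are nilpotent \cite[Proposition 7.5]{Kim}.
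\end{itemize}

\begin{lemma}\label{lem:split}
A morphism $f\colon M\to M'$ in $\mathcal M$ whose realization is injective has a left inverse.
\end{lemma}

\begin{proof}
By semisimplicity, $H(f)$ has a left inverse which is a morphism of Hodge structures. Lift it to $r\colon M'\to M$. Then $r\circ f-\id$ is homologically trivial, hence nilpotent. So $r\circ f$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
View $\omega$ as a morphism $\one\to\h(X)(1)$. Evaluation at $\omega$ is a morphism $E\to\h(X)(1)$. Together with \eqref{eq:partial}, it gives
\[
f\colon E\longrightarrow E'\oplus\h(X)(1).
\]
The kernel $K$ of $H(f)$ consists of the elements of $\D$ which kill $[\omega]$. By Proposition \ref{prop:trans}(ii), it is a Hodge substructure of $\bigoplus_{s\geq0}\D^s$.

Let $\h^1(A)$ be the summand of $\h(A)$ with realization $H^1(A)$ given by \cite{DM}. By Proposition \ref{prop:embed}, there is a finite sum
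\[
P=\bigoplus_i\h^1(A)^{\otimes m_i},\qquad m_i\geq2,
\]
and an injective morphism of Hodge structures $K\to H(P(1))$. Extend it to $H(E)$ by semisimplicity, and lift the extension to a morphism $g\colon E\to P(1)$. The realization of
\[
(f,g)\colon E\longrightarrow E'\oplus\h(X)(1)\oplus P(1)
\]
is injective. By Lemma \ref{lem:split}, $(f,g)$ has a left inverse.

Now view $\delta$ as a morphism $\one\to E$. It is a derivation and it kills $\omega$, so $f\circ\delta=0$. The morphism $g\circ\delta$ is a homologically trivial element of $\Hom(\one,P(1))=\CH^1(P)$. Each $\h^1(A)^{\otimes m_i}$ is a summand of $\h(A^{m_i})$ with no cohomology in degree one, because $m_i\geq2$. By Lemma \ref{lem:pic}, $g\circ\delta=0$. Hence $(f,g)\circ\delta=0$, and $\delta=0$.
\end{proof}

\section{Case (A): hyperK\"ahler varieties}

\subsection{Rigidity and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
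Since $H^1(X)=0$, the group $\CH^1(X)$ injects into cohomology. A homologically trivial correspondence therefore kills every divisor class. By Theorem \ref{thm:der}, every homologically trivial derivation of $\h(X)$ is zero. Assertion (ii) now follows from Lemma \ref{lem:grading}.

For (i), let $u$ be multiplicative with $H(u)=\id$. Then $u-\id$ is nilpotent. So $\delta=\log u$ is defined, nilpotent and homologically trivial. For every integer $t\geq0$, the power $u^t=\exp(t\delta)$ is multiplicative:
\[
\exp(t\delta)\circ\mu=\mu\circ\bigl(\exp(t\delta)\otimes\exp(t\delta)\bigr).
\]
Both sides are polynomials in $t$. Comparing the linear terms shows that $\delta$ is a derivation. Hence $\delta=0$ and $u=\id$.
\end{proof}

\subsection{Verification of the hypothesis}
We write $T(Y)$ for the transcendental part of $H^2(Y)$. A \emph{Hodge similitude} is an isomorphism of Hodge structures which multiplies the quadratic form by a scalar.

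\begin{lemma}\label{lem:H}
Let $B$ be an abelian surface. Let $X$ be either $B^{[n]}$, or a hyperK\"ahler variety such that $\h(X)\in\langle\h(B)\rangle$ and there is a Hodge similitude $T(X)\simeq T(B)$. Then $X$ satisfies \textup{(H)}.
\end{lemma}

\begin{proof}
The half-spin representations of $\so(H^2(B))=\slin(H^1(B))$ are $H^1(B)$ and its dual. So the Kuga--Satake variety of $H^2(B)$ is isogenous to a power of $B$, as was shown by Morrison \cite{Mor85}. Rescaling a quadratic form does not change its even Clifford algebra. By \eqref{eq:KS}, some power of $A$ is therefore isogenous to a power of $B$ in all the cases considered. It follows that $\h(A)\in\langle\h(B)\rangle$.

We also have $\h(X)\in\langle\h(B)\rangle$; for $B^{[n]}$, see \cite[Theorem 1.4]{FTV}. The objects of $\langle\h(B)\rangle$ are finite-dimensional \cite{Kim}. They satisfy the Hodge conjecture, because the Hodge classes on any power of an abelian surface are generated by divisors \cite{MZ}. This applies to $\h(X^a\times A^b)$.
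\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Birational projective hyperK\"ahler varieties have Hodge isometric second cohomology. By Rie{\ss} \cite{Rie}, their motives are isomorphic as algebras; see also \cite{FV}. So we may assume that $X$ is one of the varieties listed, and we check the hypotheses of Lemma \ref{lem:H}.

For $K_n(B)$, the motive lies in $\langle\h(B)\rangle$ by \cite[Theorem 1.5]{FTV}, and $T(K_n(B))$ is similar to $T(B)$ by \cite{Bea83}. For an O'Grady sixfold constructed from $B$, the corresponding statements are due to Floccari \cite{Flo} and to Perego--Rapagnetta \cite{PR}.

For a surface $S$ as in the theorem, there is an abelian surface $B'$ such that $\h(S)\in\langle\h(B')\rangle$ and $T(S)$ is similar to $T(B')$. This is clear for a Kummer surface. For Picard number at least $19$, it follows from the Shioda--Inose structure \cite{Mor84} and from Pedrini's theorem \cite{Ped}. It remains to know that $\h(X)\in\langle\h(S)\rangle$ and that $T(X)$ is Hodge isometric to $T(S)$. For a smooth projective moduli space of stable sheaves, in particular for $S^{[n]}$, see B\"ulles \cite{Bul} and Yoshioka \cite{Yos}. For an O'Grady tenfold, see Floccari--Fu--Zhang \cite{FFZ} and \cite{PR}.

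Thus (H) holds, and Theorem \ref{thm:main} applies. In case (a), an MCK decomposition exists by \cite[Theorem 1.10]{FTV} and \cite{Via17}.
\end{proof}

\begin{rmk}
Suppose that $\h(X)$ lies in the category generated by an abelian variety with complex multiplication. Then $A$ has complex multiplication too. The Hodge conjecture for such abelian varieties is the main result of the recent preprint \cite{OAI}. Granting it, $X$ satisfies (H), whatever its deformation type. We do not use this elsewhere.
\end{rmk}

\section{Case (B): Hilbert schemes of abelian surfaces}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
The variety $X=B^{[n]}$ satisfies (H) by Lemma \ref{lem:H}, and it has an MCK decomposition \cite{Via17}. Fix the class $\omega$ of an ample line bundle. To an MCK decomposition with grading operator $\Theta$, attach
\[
\xi(\Theta)=\Theta(\omega)-2\omega\ \in\ \Pic^0(X)\otimes\Q.
\]
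If $\xi(\Theta)=\xi(\Theta')$, then $\Theta-\Theta'$ kills $\omega$. By Lemma \ref{lem:grading} and Theorem \ref{thm:der}, the map $\xi$ is therefore injective on the set of MCK decompositions.

Let $t_b$ be the translation of $X$ by $b\in B$. Consider the homomorphism of abelian surfaces
\[
\varphi\colon B\longrightarrow\Pic^0(X),\qquad\varphi(b)=t_b^*\omega-\omega.
\]
An orbit map $o\colon B\to X$ is finite, and $o^*\circ\varphi$ is the isogeny attached to the ample class $o^*\omega$. So $\varphi$ is an isogeny. It induces a bijection from $B(\C)/B(\C)_{\rm tors}$ to $\Pic^0(X)\otimes\Q$.

The translate by $b$ of our decomposition has grading operator $\Theta_b=t_b^*\circ\Theta\circ t_{-b}^*$. Both $\Theta$ and $t_b^*$ act as the identity on $\Pic^0(X)\otimes\Q$, by Lemma \ref{lem:pic}. Hence
\[
\Theta_b(\omega)=t_b^*\,\Theta\bigl(\omega-\varphi(b)\bigr)
=t_b^*\bigl(2\omega+\xi(\Theta)-\varphi(b)\bigr)
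=2\omega+\xi(\Theta)+\varphi(b).
\]
Thus $\xi(\Theta_b)=\xi(\Theta)+\varphi(b)$. As $\xi$ is injective, the theorem follows.
\end{proof}

\section{Application 1: distinguished cycles and automorphisms}\label{sec:dist}

\subsection{Markings}
We use O'Sullivan's theorem in the following form.

\begin{thm}[O'Sullivan {\cite[Theorem 6.2.5]{OS}}]\label{thm:OS}
For every abelian variety $J$, the symmetrically distinguished cycles form a graded subalgebra of $\CH^*(J)$ which maps isomorphically onto the ring of cycles modulo numerical equivalence. These subalgebras are preserved by pull-back and push-forward along homomorphisms of abelian varieties.
\end{thm}

Following \cite{FV}, consider the summands of motives $\bigoplus_i\h(J_i)(n_i)$, with $J_i$ abelian varieties, which are cut out by idempotent matrices of symmetrically distinguished cycles. A morphism between two of them is \emph{distinguished} if it is given by a matrix of such cycles. Numerical and homological equivalence agree on complex abelian varieties \cite{Lie}. So Theorem \ref{thm:OS} has the following consequences.
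\begin{enumerate}
\item[(D1)] Distinguished morphisms include the identities and the symmetries. They are closed under linear combinations, composition and tensor products.
\item[(D2)] Every morphism between two such motives is homologically equivalent to exactly one distinguished morphism.
\end{enumerate}

\begin{defi}[\cite{FV}]
A \emph{marking} of a variety $X$ is an isomorphism of $\h(X)$ with a motive of the above form. Through the marking and its tensor powers, we speak of distinguished morphisms between the motives $\h(X^k)(i)$. The distinguished morphisms $\one\to\h(X^k)(i)$, for all $i$, span the space $\DCH(X^k)$ of \emph{distinguished cycles}. The marking is \emph{multiplicative} if the small diagonal lies in $\DCH(X^3)$.
\end{defi}

Multiplicativity is condition $(\star_{\rm Mult})$ of \cite{FV}. Their condition $(\star)$ requires in addition that the Chern classes be distinguished. The next lemma is contained in \cite{FV}; we include its short proof.

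\begin{lemma}\label{lem:marking}
Let $X$ be connected of dimension $d$, with a multiplicative marking. Then $\mu$ and the diagonal are distinguished. The spaces $\DCH(X^k)$ are subalgebras, stable under pull-back by the projections, and they inject into cohomology.
\end{lemma}

\begin{proof}
Put $\h=\h(X)$. The groups $\Hom(\one,\h)$ and $\Hom(\h,\one(-d))$ are both $\CH^0(X)=\Q$, so they inject into cohomology. By (D2), the unit and the trace are distinguished. Applying the trace to one factor of the small diagonal shows that the diagonal $\Delta\colon\one(-d)\to\h\otimes\h$ is distinguished.

Contraction with $\Delta$ is a bijection from $\Hom(\h\otimes\h,\one(-d))$ to $\End(\h)$. It sends the Poincar\'e pairing $\beta$ to the identity. It sends the distinguished representative of $\beta$ to a distinguished endomorphism homologous to the identity, which is the identity by (D2). So $\beta$ is distinguished. Now $\mu$ is obtained from the small diagonal by two contractions with $\beta$, so it is distinguished as well. The remaining assertions follow from (D1) and (D2).
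\end{proof}

\subsection{Independence of the marking}

\begin{prop}\label{prop:iso}
Let $X$ and $Y$ be hyperK\"ahler varieties with multiplicative markings, and suppose that $X$ satisfies \textup{(H)}. Then every isomorphism of algebras $u\colon\h(X)\to\h(Y)$ is distinguished.
\end{prop}

\begin{proof}
Let $u_0$ be the distinguished morphism homologous to $u$. The morphism
\[
u_0\circ\mu_X-\mu_Y\circ(u_0\otimes u_0)
\]
is distinguished by Lemma \ref{lem:marking}, and it is homologically trivial. By (D2) it is zero, so $u_0$ is multiplicative. Then $u^{-1}\circ u_0$ is a multiplicative endomorphism of $\h(X)$ which acts as the identity on cohomology. By Theorem \ref{thm:main}(i), $u=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
For (i), apply Proposition \ref{prop:iso} to the identity of $\h(X)$, with one marking on the source and another on the target. The identity and its tensor powers are distinguished. So a cycle on $X^k$ which is distinguished for the first marking is distinguished for the second. Exchanging the markings gives the converse.

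For (ii), an algebra automorphism $u$ is distinguished by Proposition \ref{prop:iso}. So is the corresponding cycle $(\id\otimes u)\circ\Delta$ on $X\times X$. Realization is injective on algebra automorphisms by Theorem \ref{thm:main}(i). Conversely, let $v$ be a ring automorphism of $H^*(X)$ which preserves each $H^{p,q}(X)$. By (H), $v$ and $v^{-1}$ are algebraic. By (D2), their distinguished representatives are multiplicative and inverse to each other.

For (iii), every divisor class on $X$ is distinguished, since $\CH^1(X)$ injects into cohomology. By (ii) and Lemma \ref{lem:marking}, the subalgebra in question is contained in $\DCH(X^k)$, which injects into cohomology.

Finally, the varieties of Theorem \ref{thm:examples}(a) satisfy (H). Fu and Vial show that they have markings satisfying $(\star)$; see \cite[Theorems 1 and 2]{FV} and their proofs.
\end{proof}

\begin{cor}\label{cor:poly}
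Let $X$ be as in Theorem \ref{thm:examples}\textup{(a)}. Let $f_1,\dots,f_r$ be automorphisms of $X$ and let $a_1,\dots,a_r\in\Q$. If $\sum_ia_if_i^*$ vanishes on $H^*(X)$, then it vanishes on $\h(X)$, hence on $\CH^*(X)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:iso}, the endomorphism $\sum_ia_if_i^*$ of $\h(X)$ is distinguished. It is homologically trivial, so it is zero by (D2).
\end{proof}

\begin{rmk}
Theorem \ref{thm:dist}(i) compares the lifts of the numerical Chow ring which come from multiplicative markings. We do not prove that every ring-theoretic lift containing the Chern classes is of this form, as the full expectation in \cite{FV} would require.
\end{rmk}

\section{Application 2: fields of definition}\label{sec:descent}

Definition \ref{def:MCK} makes sense over any subfield $k$ of $\C$. The condition on realizations can be tested either in Betti cohomology or in $\ell$-adic cohomology.

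\begin{cor}\label{cor:descent}
Let $X$ be a smooth projective variety over a field $k\subset\C$. Suppose that $X_\C$ is hyperK\"ahler, satisfies \textup{(H)} and has an MCK decomposition. Then $X$ has exactly one MCK decomposition over $k$. This applies to every $k$-form of a variety in Theorem \ref{thm:examples}\textup{(a)}.
\end{cor}

\begin{proof}
Extension of the base field is injective on rational Chow groups. By Theorem \ref{thm:main}(ii), there is at most one MCK decomposition over $k$, and at most one over its algebraic closure $\bar k\subset\C$.

The projectors over $\C$, and the finitely many rational equivalences in Definition \ref{def:MCK}, are defined over a finitely generated extension of $\bar k$. Spread them out over a smooth connected $\bar k$-variety $U$, and specialize at a point of $U(\bar k)$. The relations are preserved. So are the cohomology classes, since $U(\C)$ is connected. We obtain an MCK decomposition of $X_{\bar k}$.

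The K\"unneth projectors in $\ell$-adic cohomology are Galois invariant. So each Galois conjugate of this decomposition is again an MCK decomposition, and by uniqueness it is the same one. Rational Chow groups satisfy Galois descent, hence the projectors are defined over $k$. They satisfy the required relations over $k$ because they do so over $\bar k$.
\end{proof}

\end{document}
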